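\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\su}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\F}{\mathbb{F}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\codim}{\operatorname{codim}}

\begin{document}
\title{A short proof of Rota's basis conjecture for random bases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Rota's basis conjecture predicts that any $n$ bases of $\F^n$ can be rearranged into $n$ transversal bases. Sauermann proved that this is possible with probability $1-o(1)$ if the bases are drawn independently and uniformly from $\F_q^n$, from $S^n$ for a finite set $S\su\F$, or more generally from any dispersed set of vectors. We give a short new proof of the most general of these results. It leaves all but $\lfloor n^{1/3}\rfloor$ of the bases in their random order, and inserts the others one at a time using Hall's theorem. The only other tools are elementary linear algebra and union bounds.
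\end{abstract}

\section{Introduction}

Write $n$ bases $B_1,\dots,B_n$ of an $n$-dimensional vector space as the rows of a square array. In 1989, Rota conjectured (see \cite[Conjecture 4]{huang-rota}) that the entries within each row can be permuted so that every column is a basis as well. A basis formed by taking one vector from each $B_i$ is called \emph{transversal}. Here, equal vectors that come from different rows count as different elements of the multi-set $B_1\cup\dots\cup B_n$.

\begin{conjecture}[Rota's basis conjecture]\label{conj-rota}
For any bases $B_1,\dots,B_n$ of $\F^n$, where $\F$ is a field, the multi-set $B_1\cup\dots\cup B_n$ has a partition into $n$ transversal bases.
\end{conjecture}

The conjecture is open in general. In characteristic zero it holds for $n=p\pm1$ with $p$ an odd prime, by work of Drisko \cite{drisko} and Glynn \cite{glynn} on the Alon--Tarsi conjecture. A recent preprint of Ercan \cite{ercan} treats the case where $n$ is prime and equal to the characteristic. The analogue for matroids is known for strongly base orderable matroids \cite{wild} and for paving matroids \cite{geelen-humphries}.

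There are also approximate results. Following earlier progress in \cite{aharoni-berger,bucic-et-al,pokrovskiy}, Montgomery and Sauermann \cite{montgomery-sauermann} showed that one can always find $(1-o(1))n$ disjoint transversal bases, and that $(1+o(1))n$ transversal bases suffice to cover $B_1\cup\dots\cup B_n$.

This paper is about random bases. Answering a question of Ferber, Sauermann \cite{sauermann} proved the following three theorems, which are listed in increasing order of generality.

\begin{theorem}[Sauermann]\label{thm-1}
Let $q$ be a prime power, and draw $B_1,\dots,B_n$ independently and uniformly from the bases of $\F_q^n$. Then $B_1\cup\dots\cup B_n$ has a partition into $n$ transversal bases with probability $1-o(1)$ as $n\to\infty$, uniformly in $q$.
\end{theorem}

The second theorem allows one to restrict the coordinates, for instance to $\{0,1\}$.

\begin{theorem}[Sauermann]\label{thm-2}
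Let $S$ be a finite subset of a field $\F$ with $|S|\geq2$, and draw $B_1,\dots,B_n$ independently and uniformly from the bases of $\F^n$ contained in $S^n$. Then $B_1\cup\dots\cup B_n$ has a partition into $n$ transversal bases with probability $1-o(1)$ as $n\to\infty$, uniformly in $\F$ and $S$.
\end{theorem}

The main theorem of \cite{sauermann} replaces $S^n$ by any set that does not concentrate on subspaces.

\begin{definition}\label{defi-dispersed}
Let $0<c<1$. A finite non-empty set $T\su\F^n$ is \emph{$c$-dispersed} if a uniformly random $x\in T$ satisfies $\Pr[x\in V]\leq c^{\codim V}$ for all linear subspaces $V\su\F^n$.
\end{definition}

\begin{theorem}[Sauermann]\label{thm-3}
Fix $0<c<1$. Let $\F$ be a field, let $T\su\F^n$ be $c$-dispersed, and draw $B_1,\dots,B_n$ independently and uniformly from the bases of $\F^n$ contained in $T$. Then $B_1\cup\dots\cup B_n$ has a partition into $n$ transversal bases with probability $1-o(1)$ as $n\to\infty$, uniformly in $\F$ and $T$.
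\end{theorem}

We give a simpler proof of Theorem \ref{thm-3}. The only earlier proof that we know of is the one in \cite{sauermann}, which cuts every column in half and matches upper halves with lower halves. To verify Hall's condition there, one analyzes the conditional distribution of each successive vector of a random basis, proves an inequality for families of dependent events, and applies Chernoff bounds to degrees and to joint neighborhoods.

We match single vectors to columns instead, one row at a time. The main point is that just before the last $\lfloor n^{1/3}\rfloor$ rows, the column spans are in such general position that they stay well separated \emph{however they are enlarged}. So nothing needs to be known about the matchings already chosen, and each new row is handled by one union bound. The only fact we use about a random basis is that its distribution is at most a constant times that of $n$ independent vectors. The argument also extends to $c$ as large as $1-2n^{-1/6}$, whereas $c$ must be fixed in \cite{sauermann}.

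Several ingredients come from earlier work. The use of Hall's theorem, and the idea of controlling intersections of column spans, are taken from \cite{sauermann}. The three short lemmas in Section \ref{sect-aux} are standard, and versions of them occur in \cite{sauermann} (in Lemma 2.1 and in the proofs of Lemmas 4.1 and 5.6). The first goes back to Odlyzko \cite{odlyzko}. Our union bound over obstructions to Hall's condition follows Erd\H{o}s and R\'enyi \cite{erdos-renyi}. Placing the rows one at a time is the online form of the conjecture, introduced by Bollen and Draisma \cite{bollen-draisma}; see also \cite{ercan}, where general position of the columns is used to place an arbitrary last row. Hall's theorem is the only result that we use without proof.

\textit{Organization.} Section \ref{sect-aux} contains the three lemmas and reduces Theorems \ref{thm-1} and \ref{thm-2} to Theorem \ref{thm-3}. Section \ref{sect-strategy} derives Theorem \ref{thm-3} from two propositions, which are proved in Sections \ref{sect-separated} and \ref{sect-matching}. Section \ref{sect-concluding} discusses extensions. We write $[n]=\{1,\dots,n\}$, and logarithms are natural.

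\section{Auxiliary lemmas and preparations}\label{sect-aux}

\begin{lemma}\label{lem-product}
If $S\su\F$ is finite and $|S|\geq2$, then $S^n$ is $(1/2)$-dispersed.
\end{lemma}

\begin{proof}
A vector in a $k$-dimensional subspace $V$ is determined by its entries in a suitable fixed set of $k$ coordinates. Hence $|V\cap S^n|\leq|S|^k\leq2^{-(n-k)}|S^n|$.
\end{proof}

Thus Theorem \ref{thm-3} with $c=1/2$ gives Theorem \ref{thm-2}, and the case $S=\F=\F_q$ is Theorem \ref{thm-1}.

From now on, $T\su\F^n$ is a $c$-dispersed set. Put
\[C=\prod_{k=1}^{\infty}(1-c^k)^{-1},\]
which is finite because $\sum_k c^k$ converges. Order each $B_i$ uniformly at random, and write it as the $i$-th row $(b_{i,1},\dots,b_{i,n})$ of an array. The rows are then independent, and each is uniformly distributed on the ordered bases in $T^n$. We compare this array with the \emph{independent model}, in which all $n^2$ entries are independent uniformly random elements of $T$.

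\begin{lemma}\label{lem-compare}
The probability of an event determined by $k$ given rows is at most $C^k$ times its probability in the independent model.
\end{lemma}

\begin{proof}
The span of $j$ vectors contains at most $c^{n-j}|T|$ elements of $T$. Choosing one vector at a time, we see that $T^n$ contains at least $\prod_{j=0}^{n-1}(1-c^{n-j})\cdot|T|^n\geq|T|^n/C$ ordered bases. So a row takes any given value with probability at most $C|T|^{-n}$, and $k$ rows take any given values with probability at most $C^k|T|^{-kn}$.
\end{proof}

\begin{lemma}\label{lem-span}
Let $d\leq m$, let $W\su\F^n$ be a subspace of codimension at most $d$, and let $x_1,\dots,x_m$ be independent uniformly random elements of $T$. Then
\[\Pr\big[W+\spn(x_1,\dots,x_m)\neq\F^n\big]\leq\binom{m}{d}c^{m-d}.\]
\end{lemma}

\begin{proof}
The space $W+\spn(x_1,\dots,x_m)$ is spanned by $W$ together with some $d$ of the $x_i$. If it is not $\F^n$, then the other $m-d$ vectors lie in a proper subspace determined by these $d$ vectors. For each of the $\binom{m}{d}$ choices of $d$ indices, this has probability at most $c^{m-d}$.
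\end{proof}

\section{Proof strategy for Theorem \ref{thm-3}}\label{sect-strategy}

Set $r=\lfloor n^{1/3}\rfloor$ and $m=n-r$. Since $\log n=o(r)$ and $r^2\log n=o(n)$, we may assume that $n$ is large enough, in terms of $c$ alone, that
\begin{equation}\label{eq-large}
2r^2\leq n,\qquad n^{r^2}c^{m-r^2}\leq c^{n/2},\qquad 4Cn^2c^{r/2}\leq1.
\end{equation}
We leave the first $m$ rows as they are, and write
\[U_j=\spn(b_{1,j},\dots,b_{m,j})\qquad\text{for }j\in[n].\]
Each later row has to be permuted so that every column receives a vector outside its current span. This could be impossible if, say, all columns spanned the same hyperplane. The following condition excludes such situations.

\begin{definition}
Subspaces $V_1,\dots,V_n\subsetneq\F^n$ are \emph{separated} if $\codim\bigcap_{j\in K}V_j\geq r$ for every set $K\su[n]$ of size $2r$.
\end{definition}

Our first proposition says that the first $m$ rows guarantee separation for the rest of the process. The second says that separation is all we need in order to place a row.

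\begin{proposition}\label{propo-separated}
With probability at least $1-Cn^2c^r-(4Cc^{r/2})^n$, both of the following hold.
\begin{itemize}
\item[(a)] $\dim U_j=m$ for all $j\in[n]$.
\item[(b)] Any subspaces $V_1,\dots,V_n$ with $U_j\su V_j\subsetneq\F^n$ for all $j\in[n]$ are separated.
\end{itemize}
\end{proposition}

\begin{proposition}\label{propo-matching}
Let $V_1,\dots,V_n$ be fixed separated subspaces, and let $(x_1,\dots,x_n)$ be a uniformly random ordered basis in $T^n$. With probability at least $1-Cn^3c^{r/2}$, there is a permutation $\pi$ of $[n]$ such that $x_{\pi(j)}\notin V_j$ for all $j\in[n]$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm-3} assuming Propositions \ref{propo-separated} and \ref{propo-matching}]
Condition on any outcome of the first $m$ rows that satisfies (a) and (b). We permute rows $m+1,\dots,n$ in turn, keeping the processed part of each column linearly independent. By (a), this holds at the start.

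When we reach row $i$, let $V_j$ be the span of the first $i-1$ entries now in column $j$. Then $U_j\su V_j\subsetneq\F^n$, so $V_1,\dots,V_n$ are separated by (b). They are determined by the first $i-1$ rows, of which row $i$ is independent. By Proposition \ref{propo-matching}, except with conditional probability at most $Cn^3c^{r/2}$, some permutation of row $i$ gives each column $j$ a vector outside $V_j$. Apply the lexicographically first such permutation.

If all $r$ steps succeed, the columns are the desired $n$ transversal bases. By \eqref{eq-large}, the total probability of failure is at most
\begin{equation}\label{eq-total}
Cn^2c^r+(4Cc^{r/2})^n+r\cdot Cn^3c^{r/2}\leq6Cn^4c^{r/2}.
\end{equation}
This bound depends only on $c$ and $n$, and it tends to zero as $n\to\infty$.
\end{proof}

\section{Separating the columns: proof of Proposition \ref{propo-separated}}\label{sect-separated}

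If (a) fails, then $b_{i,j}\in\spn(b_{1,j},\dots,b_{i-1,j})$ for some $i\in[m]$ and $j\in[n]$. This span has codimension at least $r$ and is determined by the rows above row $i$. Conditioning on those rows and applying Lemma \ref{lem-compare} to row $i$, we get probability at most $Cc^r$ for each pair $(i,j)$. So (a) fails with probability at most $Cn^2c^r$.

Now suppose that (a) holds and (b) fails. Then there are subspaces $U_j\su V_j\subsetneq\F^n$ and a set $K$ of $2r$ indices such that $\bigcap_{j\in K}V_j$ has codimension less than $r$. If we form this intersection one subspace at a time, the dimension drops fewer than $r$ times. Hence $\bigcap_{j\in K}V_j=\bigcap_{h\in I}V_h$ for some $I\su K$ of size $r$. Put $J=K\sm I$ and $U_I=\bigcap_{h\in I}U_h$. For each $j\in J$, the proper subspace $V_j$ contains both $U_I$ and $U_j$. Moreover, each $U_h$ has codimension $r$ by (a). Therefore
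\begin{equation}\label{eq-bad}
\codim U_I\leq r^2\qquad\text{and}\qquad U_I+U_j\neq\F^n\ \text{ for all }j\in J.
\end{equation}
Note that \eqref{eq-bad} no longer refers to the subspaces $V_j$.

Fix disjoint sets $I,J\su[n]$ of size $r$, and consider \eqref{eq-bad} in the independent model, where the columns are independent. Condition on any outcome of the columns in $I$ with $\codim U_I\leq r^2$. The $r$ events $U_I+U_j\neq\F^n$ for $j\in J$ are then independent. By Lemma \ref{lem-span} with $d=r^2\leq m$ and by \eqref{eq-large}, each has probability at most $n^{r^2}c^{m-r^2}\leq c^{n/2}$. So \eqref{eq-bad} has probability at most $c^{rn/2}$ in the independent model, and by Lemma \ref{lem-compare} at most $C^nc^{rn/2}$ for our array. There are at most $4^n$ pairs $(I,J)$, so the probability that (a) holds and (b) fails is at most $(4Cc^{r/2})^n$.\qed

\section{Placing a row: proof of Proposition \ref{propo-matching}}\label{sect-matching}

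By Lemma \ref{lem-compare}, it is enough to bound the failure probability by $n^3c^{r/2}$ when $x_1,\dots,x_n$ are independent uniformly random elements of $T$. For every non-empty $J\su[n]$, the space $V_J=\bigcap_{j\in J}V_j$ satisfies
\begin{equation}\label{eq-codim}
\codim V_J\geq r|J|/n.
\end{equation}
Indeed, for $|J|\geq2r$ the codimension is at least $r$ by separation, and for $|J|<2r$ it is at least $1\geq2r^2/n$.

Form the bipartite graph on two copies of $[n]$ in which $j$ on the left is joined to $\ell$ on the right if $x_\ell\notin V_j$. We are looking for a perfect matching. By Hall's theorem \cite{hall}, one exists unless some set $J$ of $s\geq1$ left vertices has fewer than $s$ neighbors. In that case there is a set $L\su[n]$ of size $t=n+1-s$ such that $x_\ell\in V_J$ for all $\ell\in L$.

Fix $s$, and let $u=\min(s,t)\geq1$. The number of pairs $(J,L)$ is $\binom ns\binom nt=\binom nu\binom n{u-1}\leq n^{2u}$. By \eqref{eq-codim} and $\max(s,t)\geq n/2$, a given pair has the above property with probability at most $c^{rst/n}\leq c^{ru/2}$. So this value of $s$ contributes at most $(n^2c^{r/2})^u\leq n^2c^{r/2}$, where we used \eqref{eq-large}. Summing over $s\in[n]$ gives the bound $n^3c^{r/2}$.\qed

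\section{Concluding remarks}\label{sect-concluding}

For fixed $c$, our bound \eqref{eq-total} on the failure probability is $\exp(-\Omega(n^{1/3}))$. The theorems in \cite{sauermann} assert only $o(1)$, but the estimates in that proof yield the smaller bound $\exp(-\Omega(n))$. On the other hand, our proof gives additional information in two respects.

First, it is online: the permutation applied to a row does not depend on the later rows. For arbitrary bases of $\mathbb{C}^n$ with $n\geq3$ odd, no online strategy always succeeds \cite{bollen-draisma}.

Second, Theorem \ref{thm-3} remains true if $c$ depends on $n$, provided that $c\leq1-2n^{-1/6}$. To see this, put $\lambda=\log(1/c)\geq2n^{-1/6}$. Expanding the logarithms gives
\[\log C=\sum_{k,\ell\geq1}\frac{c^{k\ell}}{\ell}=\sum_{\ell\geq1}\frac{1}{\ell(e^{\lambda\ell}-1)}\leq\frac{\pi^2}{6\lambda}\leq\frac{\pi^2}{12}\,n^{1/6},\]
while $\lambda r/2\geq(1-o(1))n^{1/6}$. Since $\pi^2<12$, we get $Cn^4c^{r/2}\to0$. We also have $r^2\log n=o(\lambda n)$. Hence \eqref{eq-large} holds for large $n$, and the bound \eqref{eq-total} still tends to zero.

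This range does not include the graphic matroid of $K_n$, in which the edges avoiding a given vertex form a hyperplane of density $1-2/n$. Sauermann asked about this case in \cite{sauermann}, and K\"uhn \cite{kuhn} recently settled it using triangle decompositions. A common generalization of the two results would be a positive answer to the following question, as predicted by Conjecture \ref{conj-rota}.

\begin{problem}
Does the conclusion of Theorem \ref{thm-3} hold uniformly over all finite sets $T$ that span $\F^n$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{aharoni-berger} R. Aharoni and E. Berger, \emph{The intersection of a matroid and a simplicial complex}, Trans. Amer. Math. Soc. 358 (2006), 4895--4917.

\bibitem{bollen-draisma} G. P. Bollen and J. Draisma, \emph{An online version of Rota's basis conjecture}, J. Algebraic Combin. 41 (2015), 1001--1012.

\bibitem{bucic-et-al} M. Buci\'c, M. Kwan, A. Pokrovskiy, and B. Sudakov, \emph{Halfway to Rota's basis conjecture}, Int. Math. Res. Not. (2020), 8007--8026.

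\bibitem{drisko} A. A. Drisko, \emph{On the number of even and odd Latin squares of order $p+1$}, Adv. Math. 128 (1997), 20--35.

\bibitem{ercan} E. Ercan, \emph{Rota's basis conjecture in dimension and characteristic $p$}, arXiv:2612.11136, 2026.

\bibitem{erdos-renyi} P. Erd\H{o}s and A. R\'enyi, \emph{On random matrices}, Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl. 8 (1964), 455--461.

\bibitem{geelen-humphries} J. Geelen and P. J. Humphries, \emph{Rota's basis conjecture for paving matroids}, SIAM J. Discrete Math. 20 (2006), 1042--1045.

\bibitem{glynn} D. G. Glynn, \emph{The conjectures of Alon--Tarsi and Rota in dimension prime minus one}, SIAM J. Discrete Math. 24 (2010), 394--399.

\bibitem{hall} P. Hall, \emph{On representatives of subsets}, J. London Math. Soc. 10 (1935), 26--30.

\bibitem{huang-rota} R. Huang and G.-C. Rota, \emph{On the relations of various conjectures on Latin squares and straightening coefficients}, Discrete Math. 128 (1994), 225--236.

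\bibitem{kuhn} M. K\"uhn, \emph{Rota's basis conjecture for random trees}, arXiv:2612.13854, 2026.

\bibitem{montgomery-sauermann} R. Montgomery and L. Sauermann, \emph{Asymptotically-tight packing and covering with transversal bases in Rota's basis conjecture}, arXiv:2508.05601, 2025.

\bibitem{odlyzko} A. M. Odlyzko, \emph{On subspaces spanned by random selections of $\pm1$ vectors}, J. Combin. Theory Ser. A 47 (1988), 124--133.

\bibitem{pokrovskiy} A. Pokrovskiy, \emph{Rota's basis conjecture holds asymptotically}, arXiv:2008.06045, 2020.

\bibitem{sauermann} L. Sauermann, \emph{Rota's basis conjecture holds for random bases of vector spaces}, arXiv:2203.17121, 2022.

\bibitem{wild} M. Wild, \emph{On Rota's problem about $n$ bases in a rank $n$ matroid}, Adv. Math. 108 (1994), 336--345.

\end{thebibliography}

\end{document}
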